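# Giant heat amplification beyond the polaron approximation: from three levels to a single qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal transistors that are weakly coupled to a source and a drain and coupled with arbitrary strength to a gate bath. To leading order in the two weak couplings, the heat currents are obtained to all orders in the gate coupling and the internal tunneling. For the three-level transistor of Wang and Xu, we prove that the amplification factor diverges at sufficiently strong gate coupling, whatever the level parameters and the temperature bias. We then show that neither strong coupling nor a third level is needed. At any nonzero gate coupling, a single qubit with suitable super-Ohmic baths has arbitrarily large gain over the whole range of gate temperatures, an arbitrarily large switching ratio, and a point of divergent gain. An explicit critical coupling separates amplification with and without negative differential thermal conductance.

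## I. Introduction

A thermal transistor controls the heat flow from a hot source to a cold drain through the temperature of a third reservoir, the gate. Li, Wang and Casati proposed such a device and traced its gain to negative differential thermal conductance (NDTC) [1]. Jiang *et al.* later showed that inelastic transport gives gain without NDTC [2].

Quantum designs have used three qubits [3], a qubit and a qutrit [4], two qubits at strong system-bath coupling [5], and one three-level system [6]. Spectral filtering is known to give large gain in coupled quantum dots and coupled qubits [7]. Recent proposals use three noncommuting spins [8] or an oscillator that exchanges pairs of quanta with its baths [9]. All of these have at least three levels. A single qubit with noncommuting bath couplings has been studied in two-terminal transport [10], but we know of no demonstration of heat amplification by an undriven qubit.

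The closest work is that of Wang and Xu [11], who treated the three-level transistor with a polaron-transformed Redfield equation. For one set of level parameters they found numerically that the gain diverges at strong gate coupling, and also at moderate coupling. They asked which system is minimal for these effects, and whether both kinds of amplification can occur in one system.

This paper extends their result in three ways.

1. The divergence at strong coupling is proved without the polaron approximation, for all level parameters and every bias. The limiting gain curve is found in closed form.
2. At every nonzero coupling, the divergence can be combined with arbitrarily large gain over the entire temperature range.
3. All of this holds for two levels, which is the minimum, and the qubit shows both kinds of amplification.

Section II defines the models and Sec. III derives the currents. Section IV A treats strong coupling and Sec. IV B arbitrary coupling. Technical estimates are proved in the appendices.

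## II. Model and method

### A. Nonequilibrium three- and two-level systems

With $\hbar=k_B=1$, the Hamiltonian is

$$H=H_s+\sum_{u=l,m,r}(H_b^u+V_u),\qquad H_b^u=\sum_k\omega_k a^\dagger_{k,u}a_{k,u}. \tag{1}$$

The baths $l,m,r$ are the source, gate and drain, with $T_l>T_r>0$. They couple through $X_u=\sum_k(g_{k,u}a^\dagger_{k,u}+\mathrm{H.c.})$. The three-level model of Ref. [11] is

$$H_s=\sum_{u=l,r}\varepsilon_u|u\rangle\langle u|+\Delta\sigma_x,\quad V_{u}=(|u\rangle\langle0|+|0\rangle\langle u|)X_u\ \ (u=l,r),\quad V_m=\sigma_zX_m, \tag{2}$$

where $\sigma_x=|l\rangle\langle r|+|r\rangle\langle l|$, $\sigma_z=|l\rangle\langle l|-|r\rangle\langle r|$ and $\Delta\ne0$. The qubit model is

$$H_s=\varepsilon|1\rangle\langle1|,\quad V_u=(|1\rangle\langle0|+|0\rangle\langle1|)X_u\ \ (u=l,r),\quad V_m=|1\rangle\langle1|X_m. \tag{3}$$

The formulas below apply to the qubit with $|l\rangle=|r\rangle=|1\rangle$, $\Delta=0$ and $\sigma_z\to1$.

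The spectral functions $\Lambda_u(\omega)=4\pi\sum_k|g_{k,u}|^2\delta(\omega-\omega_k)$, extended as odd functions, are

$$\Lambda_{l(r)}=\pi\gamma_{l(r)}\frac{\omega^3}{\omega_c^2}e^{-|\omega|/\omega_c},\qquad \Lambda_m=\pi\alpha_m\frac{\omega^3}{\omega_m^2}e^{-|\omega|/\omega_m}, \tag{4}$$

with $\gamma_l,\gamma_r,\alpha_m>0$. Reference [11] has $\omega_m=\omega_c$. We write $b_u=1/T_u$, $b=b_m$, $n_u=(e^{b_u\omega}-1)^{-1}$, and

$$\tau_c=\frac1{\omega_c},\quad \tau_m=\frac1{\omega_m},\quad \kappa_u=\frac{\pi\gamma_u}{2\omega_c^2},\quad w_u=\frac{\gamma_u}{\gamma_l+\gamma_r},\quad \xi=\frac{\alpha_m}{4\omega_m^2}.$$

The reorganization energy is $\lambda=\sum_k|g_{k,m}|^2/\omega_k=\alpha_m\omega_m/2$.

### B. Exact line shape

Without $V_l$ and $V_r$, the system and gate conserve the number of system excitations. The ground sector has Hamiltonian $H_b^m$, with eigenstates $|i\rangle$ and Gibbs weights $p_i$. The excited sector has Hamiltonian $H_1=H_s+H_b^m+V_m$, with eigenstates $|f\rangle$. The absorption line shape is the probability measure

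$$P_u(d\omega)=\sum_{i,f}p_i|\langle f|u,i\rangle|^2\delta(\omega-E_f+E_i)\,d\omega . \tag{5}$$

Its Laplace transform $M_u(s)=\int e^{-s\omega}P_u(d\omega)$ is the thermal average of $e^{sH_b^m}\langle u|e^{-sH_1}|u\rangle$. Expanding in $\Delta$ and performing the Gaussian bath average gives

$$M_u(s)=\sum_{n\ \rm even}(s\Delta)^n\!\!\int\limits_{0<y_1<\dots<y_n<1}\!\!d^ny\;\exp\Big[-s\!\int_0^1\!\varepsilon_{\sigma(y)}dy+\frac{s^2}2\!\int_0^1\!\!\int_0^1\!\sigma(y)\sigma(y')K(s|y-y'|)\,dy\,dy'\Big]. \tag{6}$$

The path $\sigma$ equals $+1$ in $|l\rangle$ and $-1$ in $|r\rangle$. It starts in $|u\rangle$ and flips at $y_1,\dots,y_n$. The kernel is

$$K(s)=\int_0^\infty\frac{d\omega}{4\pi}\Lambda_m\big[(1+n_m)e^{-\omega s}+n_me^{\omega s}\big]=6\xi\sum_{j\ge0}\big[(\tau_m+jb+s)^{-4}+(\tau_m+(j+1)b-s)^{-4}\big]. \tag{7}$$

For all $\Delta$ and $\alpha_m$, the series (6) converges locally uniformly in the strip $-\tau_m<\mathrm{Re}\,s<b+\tau_m$. It is therefore analytic there, and the Laplace integral converges to it throughout the strip [12].

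## III. Steady state heat currents

### A. Currents at arbitrary gate coupling

As in Ref. [11], we keep the leading order in $\gamma_l$ and $\gamma_r$. Jumps between the sectors are then rare, and each sector relaxes to its Gibbs state at $T_m$ between jumps.

For the qubit, both sectors are free or displaced harmonic continua, in which the disturbance left by a jump disperses. For three levels, we assume that the spin-boson Hamiltonian $H_1$ thermalizes. This is the usual premise of multichromophoric Förster theory [13]. The golden-rule construction below is borrowed from that theory and from $P(E)$ theory [14].

Bath $u$ supplies the energy $\omega$ with weight $\Lambda_un_u/2$ and accepts it with weight $\Lambda_u(1+n_u)/2$. The Gibbs weight of $|f\rangle$ is $p_ie^{-b(E_f-E_i)}/Z$, where $Z=M_l(b)+M_r(b)$ for three levels and $Z=M_l(b)$ for the qubit. Both directions are thus governed by $P_u$. Define

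$$f_u^\uparrow=\tfrac12\Lambda_un_u,\qquad f_u^\downarrow=\tfrac12\Lambda_u(1+n_u)e^{-b\omega}, \tag{8}$$

$$A_u^{(k)}=\int\omega^kf_u^\uparrow\,dP_u,\qquad D_u^{(k)}=\int\omega^kf_u^\downarrow\,dP_u\qquad(k=0,1). \tag{9}$$

Let $A=A_l^{(0)}+A_r^{(0)}$ and $D=D_l^{(0)}+D_r^{(0)}$. The upward and downward rates are $A$ and $D/Z$. Each current into a bath is the cycle frequency $\nu$ times the mean heat per cycle:

$$J_u=\nu q_u,\qquad \nu=\Big(\frac1A+\frac ZD\Big)^{-1},\qquad q_{u}=\frac{D_u^{(1)}}D-\frac{A_u^{(1)}}A\ \ (u=l,r),\qquad q_m=-q_l-q_r. \tag{10}$$

All results of Sec. IV are derived from Eq. (10) with no further approximation.

### B. Comparison with the Redfield scheme

The effects studied below are absent from the secular Redfield equation, in which the baths act additively.

For a qubit, that equation gives $J_u=\varepsilon[\Gamma_u^\downarrow p_1-\Gamma_u^\uparrow(1-p_1)]$. The gate temperature enters $J_l$ and $J_r$ only through the population $p_1$. Their responses have the same sign, so neither exceeds that of $J_m=-J_l-J_r$ in magnitude. There is no amplification.

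For three levels, the gate drives only the transition between the excited eigenstates. Let $j$ be its net flux. The stationary populations, and hence $J_r$, are affine in $j$ with coefficients independent of $T_m$, while $J_m\propto j$. The gain is therefore constant in $T_m$. This is an instance of the mutual linearity of network currents [15].

## IV. Results and discussions

The amplification factor is

$$\beta_r=\left|\frac{\partial J_r/\partial T_m}{\partial J_m/\partial T_m}\right|,\qquad T_r\le T_m\le T_l. \tag{11}$$

We say that it diverges where the denominator vanishes and the numerator does not. By NDTC we mean $\partial J_m/\partial T_m>0$, so that the gate takes in more heat as it gets hotter.

### A. Transistor effect at strong coupling

#### 1. Heat amplification

Let $B$ be the set of $b\in[b_l,b_r]$ with $b<b_l+\tau_c$. Put

$$G_u(b)=\int f_u^\downarrow d\omega=6\kappa_u\sum_{j\ge0}\big[(\tau_c+jb_u+b)^{-4}+(\tau_c+(j+1)b_u-b)^{-4}\big],\qquad G=G_l+G_r, \tag{12}$$

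$$\bar q_r(b)=-\frac{G_r'(b)}{G(b)}-\frac{G_r'(0)}{G(0)},\qquad \bar q_m(b)=\frac{G'(b)}{G(b)}+\frac{G'(0)}{G(0)}. \tag{13}$$

**Result 1.** *Take either model and fix all parameters except $\alpha_m$. As $\alpha_m\to\infty$, uniformly on compact subsets of $B$,*

$$\frac{\partial J_u}{\partial T_m}=b^2\lambda\nu\,[\bar q_u(b)+o(1)],\qquad u=m,r. \tag{14}$$

*The function $\bar q_m$ has exactly one zero $b_*$ in $B$. This zero is interior, $\bar q_m$ changes sign there, and $\bar q_r(b_*)>0$.*

*Hence, for all sufficiently large $\alpha_m$, the gain diverges at a temperature in $(T_r,T_l)$ that tends to $1/b_*$. At every other point of $B$, $\beta_r\to|\bar q_r/\bar q_m|$.*

This covers the Hamiltonian and spectral functions of Ref. [11] unchanged, with any $\varepsilon_l$, $\varepsilon_r$, $\Delta$ and any bias, however small. The limiting curve does not depend on the level parameters, and it is the same for two and three levels.

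The statement is asymptotic. For the parameters of Ref. [11] it gives $1/b_*>5/3$, so it does not locate the divergence found there near $T_m=1$ at $\alpha_m=4$.

#### 2. Mechanism of the giant heat amplification

At strong coupling the line is much wider than the kernels (8). Let $v=K(0)$, which is proportional to $\alpha_m$. Appendices A and B show that

$$\sqrt{2\pi v}\int f\,dP_u\to\int f\,d\omega,\qquad \partial_b\!\int f\,dP_u=O(1),\qquad Z=e^{b\lambda}z(b). \tag{15}$$

Here $f$ is any integrand in Eq. (9), and $z$, $1/z$ and $\partial_bz$ are bounded uniformly in $\alpha_m$.

Since $f_u^\uparrow(\omega)=f_u^\downarrow(-\omega)|_{b=0}$, the first relation gives $q_u\to\bar q_u$. It also shows that $A$ and $D$ are of order $\alpha_m^{-1/2}$. By the second relation, $\partial_b\ln A$, $\partial_b\ln D$ and $\partial_bq_u$ are then $O(\sqrt{\alpha_m})$.

Now write $\nu=(D/Z)[1+D/(ZA)]^{-1}$. By the third relation, $D/(ZA)$ and its derivative are exponentially small, and

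$$\partial_b\ln\nu=-\lambda+O(\sqrt{\alpha_m}).$$

As $\lambda\propto\alpha_m$, differentiating $J_u=\nu q_u$ proves Eq. (14). The properties of $\bar q_m$ and $\bar q_r$ are proved in Appendix B 3. On any small interval around $b_*$, once $\alpha_m$ is large, $\partial J_m/\partial T_m$ changes sign while $\partial J_r/\partial T_m>0$. This proves Result 1.

Physically, the gate temperature sets the cycle frequency through the activation factor $e^{-\lambda/T_m}$, while the heat per cycle varies slowly. The gain becomes a ratio of heats per cycle, and it diverges where the gate returns as much energy as it receives.

### B. Transistor effect at arbitrary coupling

#### 1. Heat amplification

We now take the qubit, or the three-level system with $\varepsilon_l=\varepsilon_r=\varepsilon$ and any $\Delta$. Then $P_l=P_r$ and $M_u(s)=e^{-s\varepsilon}\tilde M(s)$, with $\tilde M$ independent of $\varepsilon$. We give the gate the lower cutoff, so that $\delta=\tau_m-\tau_c>0$.

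Let $s_u=b_u+\tau_c$, $L=\ln\tilde M$ and $L'=\partial_sL$, and define

$$R(T_m)=\tilde M(s_l),\qquad Q(T_m)=L'(s_m)-L'(s_l),\qquad \nu_0=\kappa_l\varepsilon^3e^{-s_l\varepsilon}. \tag{16}$$

**Result 2.** *Fix any $\alpha_m>0$ and $\omega_m<\omega_c$. As $\varepsilon\to\infty$,*

$$J_r=\nu_0\varepsilon\,[w_rR+O(1/\varepsilon)],\qquad J_m=\nu_0\,[RQ+O(1/\varepsilon)]. \tag{17}$$

*These expansions, and their first derivatives in $T_m$, hold uniformly on $[T_r,T_l]$. Moreover, $\partial R/\partial T_m>0$. Hence there is $c>0$ such that, for all large $\varepsilon$,*

$$\beta_r\ge c\,\varepsilon\quad\text{for every }T_m\in[T_r,T_l].$$

To prove this, fix $0<\eta<\min(\delta,b_l,b_r-b_l)$. Appendix C 1 shows that

$$A_l^{(k)}\simeq\kappa_l(-\partial_s)^{3+k}M_l(s_l),\qquad D_u^{(k)}\simeq\kappa_u(-\partial_s)^{3+k}M_l(s_m). \tag{18}$$

The relative errors, the ratios $A_r^{(k)}/A_l^{(k)}$, and their $b$ derivatives are $O(e^{-\eta\varepsilon})$. The Leibniz rule gives

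$$(-\partial_s)^jM_l=\varepsilon^je^{-s\varepsilon}\tilde M\,[1-jL'/\varepsilon+O(\varepsilon^{-2})].$$

It follows that $AZ/D=O(e^{-b_l\varepsilon})$, and that

$$\nu=\nu_0[R+O(1/\varepsilon)],\qquad q_r=w_r[\varepsilon-L'(s_m)]+O(1/\varepsilon),\qquad q_m=Q+O(1/\varepsilon).$$

The $b$ derivatives of the errors obey the same bounds, so Eq. (17) follows.

For the sign of $\partial R/\partial T_m$, Eq. (6) gives

$$\frac{\partial R}{\partial T_m}=\frac12\int_0^{s_l}\!\!\int_0^{s_l}\frac{\partial K(|t-t'|)}{\partial T_m}\,\Gamma(t,t')\,dt\,dt'. \tag{19}$$

Here $\Gamma$ is the path sum for $\tilde M(s_l)$, written in the time $t=s_ly$, with $\sigma(t)\sigma(t')$ inserted. By Eq. (7), both $K$ and $\partial K/\partial T_m$ are positive.

We argue as for Griffiths' first inequality [16]. Expanded in powers of $K$, $\Gamma$ is a combination with positive coefficients of the amplitudes

$$\langle l|e^{-t_0\Delta\sigma_x}\sigma_ze^{-t_1\Delta\sigma_x}\sigma_z\cdots|l\rangle .$$

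In the basis $(|l\rangle\pm|r\rangle)/\sqrt2$ every factor has nonnegative entries, so every amplitude is nonnegative. The term of order $K^0$ is $\cosh[\Delta(s_l-2|t-t'|)]\ge1$. Thus $\Gamma\ge1$ and Eq. (19) is positive, which completes the proof.

The origin of this gain is line broadening. A hotter gate lets the system reach the better populated modes of the source. A cycle delivers on average about $w_r\varepsilon$ to the drain, but only the bounded amount $Q$ to the gate.

The device amplifies temperature signals too. Appendix C 1 gives $\partial J_r/\partial T_r=O(\nu_0\varepsilon e^{-\eta\varepsilon})$. The temperature gain $\theta=|\partial_{T_m}J_r/\partial_{T_r}J_r|$ therefore grows at least as fast as $e^{\eta\varepsilon}$. In linear response about equilibrium, by contrast, the symmetric positive Onsager matrix forces $\beta_r\theta\le1$.

#### 2. Negative differential thermal conductance

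For the qubit, $Q$, $U=\partial\ln R/\partial T_m$ and $V=-\partial Q/\partial T_m$ are single integrals. With $S(\omega)=\xi\omega e^{-\tau_m\omega}$,

$$\begin{aligned}
Q&=2\int_0^\infty\! d\omega\,S\,\omega\,(\sinh\omega s_l-\sinh\omega\tau_c)\,(n_l-n_m),\\
U&=2\int_0^\infty\! d\omega\,S\,(\cosh\omega s_l-1)\,\partial_{T_m}n_m,\\
V&=2\int_0^\infty\! d\omega\,S\,\omega\,(\sinh\omega s_l-\sinh\omega\tau_c)\,\partial_{T_m}n_m .
\end{aligned} \tag{20}$$

Each is proportional to $\alpha_m$, so

$$\alpha_c=\frac{\alpha_mV}{UQ}\bigg|_{T_m=T_r} \tag{21}$$

does not depend on $\alpha_m$.

**Result 3.** *(a) Take either system of Result 2. Fix any $\alpha_m>0$, $\omega_c$, $T_l>T_r$ and $N>0$. For $\omega_m<\omega_c$ close enough to $\omega_c$, and then for all large $\varepsilon$, the following hold together:*

- *$\beta_r>N$ on the whole interval $[T_r,T_l]$;*
- *the switching ratio $J_r(T_m{=}T_l)/J_r(T_m{=}T_r)$ exceeds $N$;*
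- *NDTC occurs, and $\beta_r$ diverges at a point of $(T_r,T_l)$.*

*(b) Take the qubit with any fixed $\omega_m<\omega_c$ and large $\varepsilon$. If $\alpha_m<\alpha_c$, there is no NDTC and no divergence on $[T_r,T_l]$. If $\alpha_m>\alpha_c$, the equation $UQ=V$ has a unique root $T_*\in(T_r,T_l)$. The gain diverges within a neighborhood of $T_*$ that shrinks to a point as $\varepsilon\to\infty$. NDTC is present below this neighborhood and absent above it.*

The proof is given in Appendices C 2 and C 3. Away from $T_*$, the gain of the qubit is

$$\beta_r\simeq\frac{w_r\,\varepsilon}{|Q-V/U|}. \tag{22}$$

This becomes elementary for a slow gate, $\omega_m\to0$ at fixed $\lambda$. Then $U\to\lambda s_l^2$, $V\to2\lambda/T_l$ and $Q\to2\lambda(1-T_m/T_l)$, so

$$\beta_r\simeq\frac{w_r\,\varepsilon\,T_l}{2\lambda\,|T_m-T_*|},\qquad T_*=T_l-\frac1{\lambda s_l^2}. \tag{23}$$

The divergence lies in the working range when $\lambda s_l^2(T_l-T_r)>1$.

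The expression for $J_m$ in Eq. (17) remains valid for $\gamma_r=0$. The same $\alpha_c$ therefore marks the onset of NDTC in the two-terminal sense used in Ref. [11].

These results answer both questions of Ref. [11]. A one-level system leaves the baths uncoupled, so the minimal transistor has exactly two levels. For $\alpha_m>\alpha_c$, one qubit amplifies with NDTC below $T_*$ and without it above $T_*$.

## V. Conclusion

We have expressed the currents of two- and three-level transistors through an exact line shape, with no truncation in the gate coupling or the tunneling. At strong coupling, divergent gain occurs for all level parameters and follows a limiting curve that does not depend on them. At any nonzero coupling, a single qubit can combine divergent gain with arbitrarily large gain over the whole temperature range. Its NDTC threshold is Eq. (21).

The results have the following limits.

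- They hold at leading order in $\gamma_{l,r}$, and this limit is taken first. For three levels they also assume thermalization of the excited sector.
- The currents decrease exponentially with $\lambda$ in Result 1 and with $\varepsilon$ in Result 2. The couplings $\gamma_{l,r}$ must be correspondingly small for cotunneling to be negligible.
- Results 2 and 3 require $\omega_m<\omega_c$. At very small $\alpha_m$, the divergence and the large switching ratio rely on the exponential tails in Eq. (4).
- We have not estimated how large $\alpha_m$ or $\varepsilon$ must be for the asymptotic forms to be accurate.

## Appendix A: Temperature derivative of the line shape

Below, $C$ and $c$ denote positive constants.

### 1. A Bernstein-type inequality

Let $F$ be analytic on $|\zeta|\le\rho$. Suppose that $|F|\le C_0$ on the real diameter and $|F|\le C_0e^N$ on the disc, with $N\ge1$. Then

$$|F'(0)|\le4C_0N/\rho. \tag{A1}$$

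Indeed, $h=(2/\pi)\arg[(\rho+\zeta)/(\rho-\zeta)]$ is harmonic on the upper half disc. It equals 0 on the diameter and 1 on the arc, and $h\le4|\zeta|/(\pi\rho)$. The maximum principle gives $\ln|F/C_0|\le Nh$, and the lower half is treated alike. Thus $|F|\le e^{2/\pi}C_0<2C_0$ on $|\zeta|=\rho/2N$, and Cauchy's estimate gives Eq. (A1).

### 2. Bounds on $M_u$

We apply Eq. (A1) twice, with $b$ as the complex variable.

First let $s=it$. The exponential in Eq. (6) has modulus $e^{-\Phi}$, where, in real time,

$$\Phi=\frac12\int_0^\infty\frac{d\omega}{4\pi}\Lambda_m\,\mathrm{Re}\coth\frac{b\omega}2\,\Big|\int_0^t\sigma(t')e^{i\omega t'}dt'\Big|^2. \tag{A2}$$

For $\mathrm{Re}\,b>0$ we have $\Phi\ge0$, so $|M_u(it)|\le e^{|\Delta t|}$. For real $b$ we have $|M_u(it)|\le1$. Therefore

$$|\partial_bM_u(it)|\le C(1+|t|),\qquad C\text{ independent of }\alpha_m. \tag{A3}$$

Next fix $\alpha_m$, and let $s=x+it$ with $x$ in a compact subset of $(-\tau_m,b+\tau_m)$. For $b$ in a small complex neighborhood of its real value, each expression raised to the power $-4$ in Eq. (7) has modulus at least $c(1+j+|s|)$.

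Hence $|K(s)|\le C(1+|s|)^{-3}$, and the same holds on the segment from 0 to $s$. The bath term in the exponent of Eq. (6) is then at most $C|s|$ in modulus, so $|\tilde M|\le e^{C(1+|t|)}$. For real $b$, positivity of $P_u$ gives $|\tilde M(x+it)|\le\tilde M(x)$. Therefore

$$|\tilde M(x+it)|+|\partial_b\tilde M(x+it)|\le C(1+|t|). \tag{A4}$$

### 3. Bounds on the rates

Call $g$ *admissible* if it is $C^2$ on the real line, smooth on each closed half line, and decays exponentially together with its first four derivatives. Integration by parts gives $g(\omega)=\int\hat g(t)e^{-i\omega t}dt$ with $|\hat g|\le C(1+|t|)^{-4}$. If $g=e^{x\omega}f$ is admissible, then

$$\int f\,dP_u=\int\hat g(t)\,M_u(x+it)\,dt. \tag{A5}$$

The kernels (8) have the required smoothness, because each is $\omega^2e^{-\tau_c|\omega|}$ times a smooth function. On compact subsets of $B$, the integrands of Eq. (9) and their $b$ derivatives are uniformly admissible with $x=0$. Equations (A3) and (A5) then give the second relation in Eq. (15).

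## Appendix B: Strong coupling limit

### 1. Flattening of the line

We use the band-limited test functions familiar from local limit theorems [17]. Let $h$ be integrable, with $\hat h$ continuous and supported in $[-t_0,t_0]$. Then $\int h\,dP_u=\int\hat h(t)M_u(it)\,dt$. By complex conjugation, it suffices to estimate $M_u(it)$ for $t>0$.

Let $\chi(t)$ be the average of $\cos\omega t$ over $\omega\in[1/2t_0,1/t_0]$, so that $\chi>1/2$ on $[0,t_0]$. Restrict Eq. (A2) to these frequencies and use $\coth\ge1$ and the Cauchy–Schwarz inequality. This gives

$$\Phi\ge c\,\alpha_m\Big(\int_0^t\sigma\chi\,dt'\Big)^2. \tag{B1}$$

The path with no flips contributes $\exp[-i\varepsilon_ut-vt^2/2+O(\alpha_mt^3)]$. By Eq. (B1), its modulus is at most $e^{-c\alpha_mt^2/4}$. After rescaling $t$ by $\sqrt v$, dominated convergence shows that its contribution to $\sqrt{2\pi v}\int h\,dP_u$ tends to $2\pi\hat h(0)=\int h\,d\omega$.

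Now fix flip times $0<t_1<\dots<t_n$ with $n\ge2$. For $t>t_n$, the integral in Eq. (B1) is monotone in $t$, with slope at least $1/2$ in modulus. Hence

$$\sqrt{\alpha_m}\int_{t_n}^{t_0}e^{-\Phi}dt\le C,$$

uniformly in $n$ and in the flip times.

For fixed flip times this quantity also tends to zero. The Fourier transform of $\sigma$ is entire and not identically zero, so $\Phi/\alpha_m$ has a positive minimum on $t\in[t_n,t_0]$. Dominated convergence, with the summable majorant $C|\Delta t_0|^n/n!$, removes all paths with flips.

To pass to general test functions, take

$$h_0(\omega)=\frac{\sin^2\omega}{\omega^2}+\frac{\sin^2(\omega-1)}{(\omega-1)^2}\ge\frac c{1+\omega^2}.$$

Apply the limit just proved to $h=h_0e^{iy\omega}$ for every real $y$. By Lévy's continuity theorem, the finite measures $\sqrt{2\pi v}\,h_0\,dP_u$ converge weakly to $h_0\,d\omega$. Since $f/h_0$ is bounded and continuous, the first relation in Eq. (15) follows.

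The argument is unchanged if $b$ runs through a sequence converging in $B$ as $\alpha_m\to\infty$. This gives uniformity on compact sets.

### 2. Partition function

At $s=b$ the kernel is periodic, with Matsubara coefficients

$$\int_0^bK(t)e^{2\pi ijt/b}dt=\int_0^\infty\frac{d\omega}{4\pi}\frac{2\omega\Lambda_m}{\omega^2+(2\pi j/b)^2}.$$

Let $\sigma_j=\int_0^1\sigma(y)e^{2\pi ijy}dy$, so that $\sum_j|\sigma_j|^2=1$. The bath term in the exponent of Eq. (6) equals $b\lambda-W$, where

$$W=\sum_{j\ne0}|\sigma_j|^2\int_0^\infty\frac{d\omega}{4\pi}\frac{\Lambda_m}\omega\,\frac b{1+(b\omega/2\pi j)^2}\ge0 .$$

Term by term, $|\partial_bW|\le W/b$. Thus $e^{-W}\le1$ and $|\partial_be^{-W}|\le1/b$. Summing over paths bounds $z=e^{-b\lambda}Z$ and $\partial_bz$ uniformly in $\alpha_m$. The path with no flips gives $z\ge e^{-b\varepsilon_l}$. This proves the third relation in Eq. (15).

### 3. The zero of $\bar q_m$

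The function $\ln G$ is strictly convex, so $\bar q_m$ is strictly increasing. It equals $\langle\omega\rangle_\uparrow-\langle\omega\rangle_\downarrow$, with the means taken in the normalized densities $\sum_uf_u^\uparrow$ and $\sum_uf_u^\downarrow$. The second density divided by the first is proportional to $e^{\varphi(\omega)-b\omega}$, where

$$\varphi=\ln(1+1/\bar n),\qquad \bar n=w_ln_l+w_rn_r .$$

The function $\varphi$ is odd and continuous. We claim that $b_l<\varphi'<b_r$ for $\omega>0$. Differentiation gives

$$\varphi'=\frac{\sum_uw_ub_un_u(1+n_u)}{\bar n(1+\bar n)} .$$

The lower bound follows from $b_r>b_l$ and the convexity of $n(1+n)$.

For the upper bound, put $y=\ln(1+1/n)$ and $\psi(n)=n(1+n)y$. Then $\psi''=2(y-\sinh y)<0$, and

$$\omega\varphi'=\frac{\sum_uw_u\psi(n_u)}{\bar n(1+\bar n)}\le\frac{\psi(\bar n)}{\bar n(1+\bar n)}=\varphi<b_r\omega .$$

At $b=b_l$ the density ratio is thus strictly increasing in $\omega$, so $\bar q_m(b_l)<0$. If $b_r<b_l+\tau_c$, the ratio is strictly decreasing at $b=b_r$, so $\bar q_m(b_r)>0$. Otherwise, Eq. (12) gives $\bar q_m\to+\infty$ as $b\uparrow b_l+\tau_c$. In both cases there is exactly one zero, and it is interior.

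Finally, consider the probability densities $p^\uparrow_u=f_u^\uparrow/G(0)$ and $p_u^\downarrow=f_u^\downarrow/G(b)$ on pairs $(u,\omega)$. They are distinct, and $\ln(p_u^\downarrow/p_u^\uparrow)=(b_u-b)\omega+\text{const}$. With $\bar q_l=-\bar q_m-\bar q_r$,

$$0<\sum_{u=l,r}\int(p_u^\downarrow-p_u^\uparrow)\ln\frac{p_u^\downarrow}{p_u^\uparrow}\,d\omega=\sum_{u=l,r}(b_u-b)\,\bar q_u .$$

At $b_*$ the right side is $(b_r-b_l)\bar q_r$, so $\bar q_r(b_*)>0$.

## Appendix C: Large level spacing

### 1. Asymptotic rates

By the choice of $\eta$, the functions

$$e^{(s_l+\eta)\omega}\big(f_l^\uparrow-\kappa_l\omega^3e^{-s_l\omega}\big),\qquad e^{(s_l+\eta)\omega}f_r^\uparrow,\qquad e^{(s_m+\eta)\omega}\big(f_u^\downarrow-\kappa_u\omega^3e^{-s_m\omega}\big)$$

are admissible, uniformly in $b\in[b_l,b_r]$. Up to powers of $\omega$, they decay at $+\infty$ with the rates $b_l-\eta$, $b_r-b_l-\eta$ and $b_u-\eta$. At $-\infty$ they decay with rate at least $\eta$. They remain admissible when multiplied by $\omega$, or when the factor after the exponential weight is differentiated in $b$ or $b_r$.

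Since $\eta<\delta$, both $x=s_l+\eta$ and $x=s_m+\eta$ lie in the strip. By Eqs. (A4) and (A5), the corresponding remainders in Eq. (9) are $O(e^{-x\varepsilon})$, as are their derivatives in $b$ and $b_r$.

The subtracted terms integrate exactly to the right sides of Eq. (18). This proves Eq. (18) with the stated errors. Neither these terms nor $Z$ depends on $T_r$, which gives the bound on $\partial J_r/\partial T_r$.

### 2. Divergence at any coupling

Let $L_0(s)=\int_0^s(s-t)K(t)\,dt$ be the exponent of the path with no flips. For real $s\ge0$ in the strip, $K>0$ and all path weights are positive. Hence

$$0\le L_0\le L\le L_0+|\Delta|s .$$

Only one term of Eq. (7) is singular at the right edge of the strip. Integrating it gives

$$L(s)=\frac\xi{(b+\tau_m-s)^2}+O(1), \tag{C1}$$

uniformly for $0\le s<b+\tau_m$, $b\in[b_l,b_r]$ and small $\delta$. As $\delta\to0$, $\xi$ tends to a positive constant. Using the convexity of $L$ in $s$, we compare three gate temperatures.

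(i) At $b=b_l$ we have $Q=0$ and $\ln R=\xi/\delta^2+O(1)$.

(ii) At $b=b_r$ we have $\ln R=O(1)$. Since $L'(s_l)\ge L(s_l)/s_l\ge0$,

$$0\le Q\le L'(s_m)\le\frac2\delta L(s_m+\delta/2)=O(\delta^{-3}).$$

(iii) At $b=b_l+\delta$ we have $s_m-s_l=\delta$ and $\ln R=\xi/(4\delta^2)+O(1)$. Also,

$$Q\ge\frac2\delta\Big[L(s_m)-2L\Big(\frac{s_l+s_m}2\Big)+L(s_l)\Big]=\frac2\delta\Big[\frac{13\,\xi}{36\,\delta^2}+O(1)\Big].$$

For small $\delta$, therefore, $R(T_l)/R(T_r)>2N$, and $RQ$ is larger at the interior point (iii) than at either endpoint.

Fix such a $\delta$ and let $\varepsilon$ be large. By Eq. (17), the switching ratio exceeds $N$, and $J_m$ has an interior maximum above its endpoint values. Thus $\partial J_m/\partial T_m$ is positive somewhere and vanishes at the maximum. By Result 2, $\partial J_r/\partial T_m>0$ and $\beta_r>N$ everywhere. This proves Result 3(a).

### 3. Critical coupling of the qubit

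For the qubit,

$$L=L_0=\int_0^\infty d\omega\,S\,\big[e^{-\omega s}-1+\omega s+2n_m(\cosh\omega s-1)\big].$$

This gives $U$ in Eq. (20). Using $(1+n_m)e^{-b\omega}=n_m$, it also gives

$$Q=\int_0^\infty d\omega\,S\,\omega\,\big[e^{\omega\tau_c}+e^{-\omega s_l}-2n_m(\sinh\omega s_l-\sinh\omega\tau_c)\big].$$

The bracket is affine in $n_m$ and vanishes at $n_m=n_l$, which yields $Q$ and $V$ in Eq. (20). Consequently,

$$\frac{\partial(RQ)}{\partial T_m}=RV\,(Y-1),\qquad Y=\frac{UQ}V . \tag{C2}$$

We show that $Y$ is strictly decreasing on $[T_r,T_l]$. The factor $Q$ decreases strictly to zero at $T_l$. The factor $U/V$ is the mean, with weight proportional to the integrand of $V$, of

$$r(\omega)=\frac{\tanh(\omega s_l/2)}\omega\Big(1-\frac{\sinh\omega\tau_c}{\sinh\omega s_l}\Big)^{-1}.$$

Both factors of $r$ are positive and decreasing in $\omega$. The logarithmic $T_m$ derivative of the weight is $-2b+b^2\omega\coth(b\omega/2)$, which increases with $\omega$. Thus $\partial(U/V)/\partial T_m$ is the covariance of a decreasing and an increasing function, and it is negative.

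So $Y$ falls strictly from $\alpha_m/\alpha_c$ at $T_r$ to zero at $T_l$. For $\alpha_m<\alpha_c$, Eq. (C2) is negative throughout. For $\alpha_m>\alpha_c$, it changes sign once, from positive to negative, at $T_*$. The uniform convergence of the derivatives in Eq. (17) then gives Result 3(b) and Eq. (22).
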